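\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=3cm]{geometry}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\FH}{\operatorname{FH}}
\newcommand{\Conf}{\operatorname{Conf}}

\title{Finite type $1$-cocycles generate the cohomology\\ of a generic component of the space of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
We prove a generic form of the completeness of Vassiliev's theory in all positive cohomological degrees. Fix a JSJ tree without torus knots at its leaves. For an open and dense set of knots with this tree, the whole rational cohomology ring of the corresponding component of the space of long knots in $\R^3$ is generated by finite type $1$-cocycles. Cables and satellites of winding number zero are allowed. The main tool is a weight system of order $1$ that measures how the faces of a planar diagram braid around each other. The same conclusion for all knots would imply that Vassiliev invariants distinguish prime knots.
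\end{abstract}

\tableofcontents
\bigskip

Vassiliev \cite{Vassiliev} designed his theory to compute the cohomology of the space $\K$ of long knots. It does so in $\R^d$ for $d\geq4$. In $\R^3$, the homotopy type of the component $\K_K$ of a knot $K$ was found by entirely different methods: Hatcher \cite{Hatcher} and Budney \cite{Budney} read it off the JSJ decomposition of $K$. How much of the cohomology of $\K_K$ is of finite type? This is the counterpart in positive degrees of the question whether Vassiliev invariants distinguish knots.

Earlier work concerns degree $1$. The Teiblum--Turchin class and its integral and combinatorial versions have been evaluated on the Gramain and Fox--Hatcher loops \cite{TurchinCalc,Sakai,MortierComb,KanouSakai}. Mortier \cite{Mortier} built a Kontsevich integral of order $1$ and asked how strong it is and where its weight systems could come from. He has since found four more Vassiliev $1$-cocycles by computer \cite{MortierNew}. Zhang \cite{Zhang} gave combinatorial cocycles that are non-zero on bracket loops. The Betti numbers of $\K_K$ are unbounded, however, and most of its loops move companions that lie deep in the JSJ tree.

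The hyperbolic pieces of a JSJ decomposition are link complements. They can be changed by $C_n$-moves without changing the tree (Section~\ref{sec:splice}). Taking the resulting $C_n$-equivalence classes as basic open sets gives the meaning of ``open and dense'' in the abstract.

\begin{main}
Let $K$ be a non-trivial knot such that neither $K$ nor any of its companions is a torus knot, and let $n\geq2$. There are an integer $N\geq n$ and a knot $K'$, with the same JSJ tree as $K$ and piecewise $C_n$-equivalent to $K$, with the following property. For every knot $K''$ with this tree that is piecewise $C_N$-equivalent to $K'$, the ring $H^*(\K_{K''};\Q)$ is generated by restrictions of finite type classes of degree $1$.

In particular, $H_*(\K_{K''};\Q)$ injects into the homology of a finite stage of the Goodwillie--Weiss tower.
\end{main}

Finite type classes are taken here in Sinha's model of the theory. The theorem does not settle the question for every knot. Proposition~\ref{prop:sharp} shows that a positive answer for every knot would imply Vassiliev's conjecture for prime knots.

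Section~\ref{sec:back} collects the published results that we use. Section~\ref{sec:cubes} explains how to evaluate a finite type class on a loop of singular knots. Section~\ref{sec:nu} constructs the weight system and shows that what it detects can be carried through any satellite operation. Section~\ref{sec:proof} proves the Main Theorem, and Section~\ref{sec:open} lists what remains open. Two technical points are left to the appendices.

\section{Some background}\label{sec:back}

Coefficients are rational throughout.

\subsection{Finite type classes}

Sinha \cite{Sinha} defines a cosimplicial space $C^\bullet$, where $C^p$ is a compactification of $\Conf_p(\R^3)\times(S^2)^p$. Recording $p$ points of a knot with their tangent directions gives compatible maps $\operatorname{ev}_p\colon\K\times\Delta^p\to C^p$. Slant products with the simplices then give a chain map from the total complex $\bigoplus_pS^*(C^p)$ of singular cochains to $S^*(\K)$.

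A class in $H^*(\K)$ is \emph{of finite type} if it comes from a cocycle $(c_0,\dots,c_p)$ of this complex. We then say that it \emph{uses at most $p$ points}. Such a class is pulled back from the $p$-th stage of the Goodwillie--Weiss tower. Finite type classes form a subring, by the shuffle product. The spectral sequence of the filtration by $p$ has Vassiliev's first page as its second page \cite{TurchinOther}, and the two sequences have isomorphic limit pages \cite{MoriyaNew}.

\subsection{Graph complexes}

Let $\G$ be the Hochschild complex of Kontsevich's graph operad for $\R^3$. It is spanned by oriented graphs with two kinds of vertices: \emph{line vertices}, which lie on an oriented line and meet at least one edge, and \emph{internal vertices}, of valence at least $3$. Every component reaches the line. The \emph{complexity} is the number of edges minus the number of internal vertices. The \emph{defect} is
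$$\sum_{v\text{ on the line}}(\operatorname{val}v-1)+\sum_{v\text{ internal}}(\operatorname{val}v-3).$$
The differential splits a vertex and lowers the defect by $1$. So $H_0(\G)$ is the algebra of framed chord diagrams. The graphs of defect $1$ without internal vertices are the $V$-diagrams of \cite{Mortier}.

Concatenation makes $H(\G)$ a graded commutative algebra. For $X,Y$ of defect $0$, let $X\circ Y$ be the alternating sum of the insertions $X\circ_iY$ of $Y$ at a line vertex of $X$, the loose edge being reattached to a vertex of $Y$ in all ways. The Gerstenhaber bracket is $[X,Y]=X\circ Y+Y\circ X$. The diagram with one chord is denoted by $\Theta$.

For $a\geq1$, the cabling operator $\Psi^a$ distributes the line vertices among $a$ consecutive copies of the line in all ways. The operator $\Psi^{-1}$ reverses the line, with a sign for each line vertex.

Let $\HH$ be the complex of \emph{hairy graphs}. These have unordered univalent vertices, the hairs, instead of line vertices, and they need not be connected. Let $\chi\colon\HH\to\G$ be the average over all ways to put the hairs on the line. We use three facts.

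\begin{itemize}
\item[(G1)] The Hochschild complex of $H_*(\Conf_\bullet(\R^3))$ maps to $\G$ by a quasi-isomorphism compatible with insertions and cabling \cite{KontsevichOp,LV}.
\item[(G2)] The map $\chi$ is a quasi-isomorphism, and $\Psi^a\chi X=a^h\chi X$ if $X$ has $h$ hairs \cite{TurchinHodge}. The underlying reason is that the part $\delta'$ of the differential that splits vertices along the line has homology only on graphs whose line vertices are univalent.
\item[(G3)] The map from $H(\G)$ to the second page of the homology spectral sequence of $C^\bullet$ is onto, and its kernel is the ideal generated by $\Theta$ and $[\Theta,\Theta]$ \cite{TurchinHom,TurchinOther}. The spectral sequence collapses at that page \cite{Moriya,Song,MoriyaNew}.
\end{itemize}

By (G2), a class in $H(\G)$ is uniquely a sum $\sum_h\chi X_h$, where $X_h\in H(\HH)$ has $h$ hairs. The last non-zero $X_h$ is its \emph{top part}. Suppose that a cycle has at most $h$ ends of edges on the line. Then $X_{h'}=0$ for $h'>h$, and $X_h$ is obtained by keeping the graphs with $h$ line vertices and erasing the line.

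\begin{lemma}\label{lem:detect}
Let $X\in H_1(\G)$ have complexity $m>2$, and suppose that the connected part of its top part is non-zero. Then there is a cocycle $(c_0,\dots,c_{2m-1})$ of degree $1$ with $\langle c_{2m-1},X\rangle\neq0$.
\end{lemma}

\begin{proof}
The graded algebra associated with the filtration of $H(\G)$ by hairs is $H(\HH)$, which is free on the connected classes. So $H(\G)$ is free on their images, and the top part of a decomposable element is a combination of disconnected graphs. Hence $X$ is not in the ideal of (G3). The collapse provides the cocycle.
\end{proof}

The next lemma is the leading term of Willwacher's description of the bracket \cite{Willwacher}.

\begin{lemma}\label{lem:top}
Let $F,F'$ be trivalent hairy graphs with $k,k'$ hairs. Then $[\chi F,\chi F']$ has no component with more than $k+k'-1$ hairs. Its component with $k+k'-1$ hairs is the sum of all ways to attach a hair of one graph to a trivalent vertex of the other.
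\end{lemma}

\begin{proof}
Consider the terms in which the loose edge goes to a line vertex. They form a $\delta'$-cycle, so they equal $\delta'U$ for some $U$ whose internal vertices are trivalent. Subtracting the full boundary of $U$ leaves a cycle with at most $k+k'-1$ ends on the line. All the new terms have a bivalent line vertex, so they do not contribute to the component in question.
\end{proof}

\subsection{Splicing and loops}\label{sec:splice}

A \emph{pattern} is a $0$-framed long knot $L$ together with $k\geq0$ disjoint solid cylinders, the \emph{slots}, which $L$ meets in strands parallel to their axes. Isotopies of $L$ must avoid the sides of the slots. Tying a framed knot $A_i$ into the bundle of strands in the $i$-th slot gives a knot $L(A_1,\dots,A_k)$. This operation applies to families of knots as well. The \emph{winding number} of a slot is the algebraic number of its strands. A pattern is \emph{hyperbolic} if $L$ and the meridians of the slots form a hyperbolic link.

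The JSJ decomposition presents a non-trivial knot by a rooted tree. Each vertex carries a hyperbolic pattern, a cable pattern (one slot, of winding number at least $2$), a connected sum of $k\geq2$ prime knots, or a torus knot. Conversely, every such tree is the JSJ tree of the knot that it presents \cite{BudneyJSJ}. The hypothesis of the Main Theorem says that there is no torus knot vertex, so that every leaf is a hyperbolic knot.

Fix such a tree, with its cable patterns. A \emph{decoration} $\LL$ assigns a pattern $L_v$ with the right number of slots to each hyperbolic vertex $v$. We do not require $L_v$ to be hyperbolic; if all $L_v$ are, we call $\LL$ hyperbolic. A decoration gives a knot $K_v$ at each vertex, and a knot $K(\LL)$ at the root. We write $\LL\sim_n\LL'$ if the patterns are related by isotopies and by $C_n$-moves away from the slots, that is, by surgeries along tree claspers of degree $n$ \cite{Habiro}. This is the piecewise $C_n$-equivalence of the Main Theorem.

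\begin{theorem}[Budney \cite{Budney}]\label{thm:budney}
If $\LL$ is hyperbolic, then $\K_{K(\LL)}$ has a finite cover homotopy equivalent to the product $Y$ of one torus $S^1\times S^1$ for each hyperbolic vertex, one circle for each cable vertex, and one copy of $\Conf_k(\R^2)$ for each sum vertex with $k$ children.
\end{theorem}

We use three kinds of loops of framed knots.
\begin{itemize}
\item The Gramain loop $\rot(A)$ turns $A$ once around its axis.
\item The Fox--Hatcher loop $\FH(A)$ moves the point at infinity once along the closure of $A$ in $S^3$, following the framing.
\item The bracket $\beta(A,B)$ pulls a small copy of $B$ through $A$, and then a small copy of $A$ through $B$.
\end{itemize}
Their homology classes depend only on isotopy classes, and we extend them multilinearly. Let $1$ be the trivial knot and $\tau^j$ the trivial knot with framing $j$. In homology,
\begin{align}
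2\rot(A)&=\pm\beta(A,\tau^2-1)\cs\tau^{-2},\label{eq:rot}\\
\FH(A\cs B)&=\FH(A)\cs B+A\cs\FH(B)\pm\beta(A,B).\label{eq:FH}
\end{align}
The first identity holds because pulling $A$ through $\tau^j$ turns it $j$ times; see \cite{Sakai,Zhang}. For the second, note that in $\FH(A)\cs B$ the point at infinity passes through $A$ and a small copy of $B$ follows it. Add the same loop with $A$ and $B$ exchanged. The two passages of the point at infinity make up $\FH(A\cs B)$, and the other two passages make up the bracket.

The \emph{basic loops} of a decoration are
\begin{itemize}
\item $\rot(K_v)$ and $\FH(K_v)$ at each hyperbolic vertex $v$;
\item $\rot(K_v)$ at each cable vertex $v$;
\item at each sum vertex, $\beta(K_x,K_y)$ for each pair $\{x,y\}$ of children, summed with the knots of the remaining children.
\end{itemize}
Each of them is pushed to the root through the patterns above it. We obtain classes $\gamma_1(\LL),\dots,\gamma_s(\LL)\in H_1(\K_{K(\LL)})$, and $s=\dim H_1(Y)$.

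\section{Cubes of loops and their symbols}\label{sec:cubes}

\subsection{Width}

A \emph{cube} is a family $f_\varepsilon(t)$ of loops of framed knots, indexed by $\varepsilon\in\{0,1\}^M$, together with closed sets $S_1,\dots,S_M\subset S^1\times\R$, the \emph{supports}. We require that outside $S_j$ the map $(t,x)\mapsto f_\varepsilon(t)(x)$ and its framing do not depend on $\varepsilon_j$. The cube represents the alternating sum of the $f_\varepsilon$. It \emph{has width $p$} if at each time $t$ at least $p$ points are needed to meet all the supports. Cubes of knots are defined in the same way, without $t$.

Let $E_q$ be the alternating sum of the chains $\operatorname{ev}_q(f_\varepsilon\times\Delta^q)$. If $q<p$, then near any point of $S^1\times\Delta^q$ these maps are independent of some $\varepsilon_j$. So $E_q=0$ after a fine subdivision, and $E_p$ is a cycle in $C^p$. Its class is the \emph{symbol} of the cube. Thus \emph{a finite type class $(c_0,\dots,c_p)$ evaluates on the cube as $c_p$ does on the symbol}. In particular it vanishes on cubes of width $p+1$.

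The tangent directions lift to frames, and $SO(3)\to S^2$ is zero on $H^2$. So the symbol lies in $H_*(\Conf_p(\R^3))$. Its cosimplicial coboundary is the boundary of $E_{p+1}$. By (G1) it therefore defines a class in $H(\G)$. We extend the words \emph{width} and \emph{symbol} to linear combinations of cubes.

A singular framed knot with $m$ double points gives a cube with $2m$ disjoint supports. Resolve each double point negatively, leaving a very small gap. Allow each of the two strands to be pushed across two thirds of the gap. The crossing changes only when both strands are pushed, so the cube represents the usual resolution. The two versions of each strand form a circle, and the two circles at a double point are linked. Hence $E_{2m}$ is a torus whose class is the chord diagram. These tori are essentially those of \cite{CCL}.

\subsection{The three loops}

\begin{lemma}\label{lem:loops}
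Let $A,B$ be singular framed knots with $m,m'$ double points and chord diagrams $D,D'$.
\begin{itemize}
\item[(a)] If $m,m'\geq1$, then $\beta(A,B)$ has width $2m+2m'-1$ and symbol $\pm[D,D']$. If $m'=0$, it has width $2m$.
\item[(b)] If $m\geq1$, then $\rot(A)$ has width $2m+1$ and symbol $\pm\frac12[\Theta,D]$. If $m=0$, it has width $2$.
\item[(c)] If $m\geq1$, then $\FH(A)$ has width $2m-1$. Its symbol $\Delta D$ depends only on $D$, and $\Delta\Psi^aD=a\Psi^a\Delta D$ for $a\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Make $B$ so small that it meets at most one support of $A$ at a time while it travels. This gives the widths. A set of $2m+2m'-1$ points that meets all supports has one point in each support of $B$, and one in each support of $A$ except the one that $B$ is crossing, say the $i$-th. The two versions of this crossing, parametrized by time, form the $i$-th circle of the torus of $A$. The frame of $A$ is nearly constant there. So we get the torus representing $D\circ_iD'$. It comes with the sign $(-1)^{i-1}$, because time replaces the $i$-th coordinate. The other half of the loop gives $D'\circ D$ in the same way.

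(b) The difference $\tau^2-1$ is the resolution of a framed knot with one double point. Apply (a) and \eqref{eq:rot}.

(c) At time $t$, apply the rotation of $S^3$ that takes the frame of the closed knot at $t$ to the standard frame at infinity, and straighten a very short arc there. When this arc meets the $j$-th support, we must enlarge that support to the whole line. The other supports stay disjoint, so the width is $2m-1$. As in (a), time runs through the $j$-th circle. We get a class $R_jD$ in the homology of the configuration space of the other $2m-1$ points. It is the image of a product of $m$ small linking tori in $S^3$. So it depends on $j$ and on the pairing of the points, but not on their cyclic order.

Thus $\Delta D=\sum_j\pm R_jD$, where the points are ordered by cutting the circle at $j$ and the sign is that of the reordering. A term of $\Delta\Psi^aD$ consists of a point $j$ and a lift of all points to the $a$-fold cover of the circle. Up to the $a$ deck transformations, this is a term of $\Psi^aR_jD$.
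\end{proof}

Part (a) is a version in $\R^3$ of a result of Sakai \cite{SakaiPoisson}. The identity in (c) is Loday's relation between Connes' operator and the power operations \cite{Loday}.

\subsection{Satellites}

Let $Q$ be a singular pattern, with its double points outside the slots, and choose a slot. For $X\in\G$, let $Q(X)$ be the sum of all ways to distribute the line vertices of $X$ among the strands in that slot, with a sign for each vertex on a descending strand, the chords of $Q$ being added to every term. Like cabling, this is a chain map. If $Q$ has no double point and the slot has winding number $w$, then $Q(\chi X)=w^h\chi X$ for $X$ with $h$ hairs.

\begin{lemma}\label{lem:sat}
Let $Q$ have $m$ double points. Fill one slot with a cube of loops and the others with cubes of knots, of widths $p_1,\dots,p_k$. The result has width $2m+\sum p_i$. If the cube of loops has symbol $X$ and the other slots contain ordinary knots, its symbol is $Q(X)$. The symbol of a connected sum of cubes is the product of their symbols.
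\end{lemma}

\begin{proof}
The new supports are those of $Q$ and the preimages of the old ones on the strands. This gives the width. In a smallest set that meets all supports, the points in a given slot lie at distinct levels. So the bundle of strands can be shrunk to its core without collisions, and each distribution of the points among the strands contributes one copy of the old symbol. The cycles coming from different slots and from the double points of $Q$ lie in disjoint balls, so their classes multiply.
\end{proof}

We also use three standard facts about singular knots \cite{BarNatan,Habiro}.
\begin{itemize}
\item A satellite of a knot with $m$ double points is a combination of knots with $m$ double points. For a cable of winding number $b$, the chord diagram $D$ becomes $\Psi^bD$.
\item Surgery along a tree clasper of degree $m$ changes a pattern by a combination of patterns with $m$ double points near the clasper. The total chord diagram is the STU expansion of the tree, with either sign at will.
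\item For every connected trivalent hairy graph $F$ of complexity $m\geq2$, there is a knot $J_F$, $C_m$-equivalent to $1$, such that $J_F-1$ is a combination of knots with $m$ double points whose total diagram is a positive multiple of $\chi F$. By the $4$T relation, any representative of this class may be used.
\end{itemize}

\section{A weight system of order $1$ from braids}\label{sec:nu}

\subsection{Definition}

Consider graphs of $\G$ embedded in the upper half-plane, with the line as its boundary, up to isotopy. Those of defect $d$ are the $d$-cells of a complex. The cells are products of associahedra, and their faces are obtained by splitting vertices.

Send a graph to the signed sum of its planar embeddings. This is a chain map from $\G$ to the cellular chains. Indeed, the signed sum over \emph{all} orderings of the edges around the vertices is the usual chain map to ribbon graphs, induced by the passage from associative to Lie structures \cite{KontsevichFeyn}. Splitting a vertex does not change the thickened surface, so we may keep the planar terms only.

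A planar graph of complexity $m$ has $m$ bounded faces. Mark a point in each of them. A $1$-cell is a move inside a small disc away from the marked points. So a closed path of $1$-cells, realized by such moves and by isotopies, traces a braid on $m$ strands. The boundary of a $2$-cell traces the trivial braid, since it also takes place in small discs. The exponent sum of braids therefore defines a linear map
$$\nu\colon H_1(\G)\to\Q.$$

Let $F$ be a connected trivalent hairy graph with $k\geq2$ hairs and first Betti number $g$. Let $W(F)$ be the signed number of its ribbon structures that embed in a disc with all hairs on the boundary. Let $dF$ be the sum of all ways to add a hair at a trivalent vertex. It is a cycle of $\HH$; the operator $d$ is studied in \cite{KWZ}.

\begin{lemma}\label{lem:d}
$\nu(\chi\,dF)=\pm\,g(g-1)\,W(F)/(k+1)!$.
\end{lemma}

\begin{proof}
Fix one of the ribbon structures counted by $W(F)$. The corresponding planar cells are given by a corner of $F$ on the outside, where the new hair is attached, and by a choice of the first of the $k+1$ hairs. Each has weight $1/(k+1)!$, and all are directed in the same sense around $F$.

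These cells form a single closed path. The new hair slides around the outside of $F$. When it reaches another hair, the two form a fork and exchange their roles. One trip around $F$ advances every hair by one place, so that after $k+1$ trips $F$ has made one full turn with respect to the line. The braid is the full twist on the $g$ inner faces of $F$, whose exponent sum is $\pm g(g-1)$.
\end{proof}

\subsection{Visible classes}

Call a class in $H_1(\G)$ \emph{visible} if its top part has at least two hairs and the connected part $X^c$ of its top part satisfies $\nu(\chi X^c)\neq0$. Lemma~\ref{lem:detect} applies to visible classes of complexity greater than $2$.

For even $k$, let $w_k$ be the wheel with $k$ hairs. Let $F_{k,g}$ be obtained from it by inserting $g-1$ bubbles (double edges) in the rim. This graph has $2^g$ ribbon structures that embed in a disc with the hairs on the boundary. They differ at even numbers of vertices, so they all have the same sign.

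\begin{proposition}\label{prop:visible}
\begin{itemize}
\item[(a)] For even $m$, the class $[\chi w_m,\chi w_m]$ is visible, and its top part has $2m-1$ hairs.
\item[(b)] Let $r\geq1$, let $k\geq2r+2$ be even, and let $g$ be large enough. Then
$$[\Theta,\chi F_{k,g}]=\sum_{j\geq0\text{ even}}\chi X_{k+1-j},$$
where $X_h$ is connected and has $h$ hairs, and $\nu(\chi X_{k+1-j})\neq0$ for $j=0,2,\dots,2r-2$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $F$ consist of two circles, with $m-1$ hairs each, joined by an edge. Let $\Gamma$ be $F$ with one more hair at an end of that edge. The rotations of $w_m$ preserve its orientation, so Lemma~\ref{lem:top} shows that the component with $2m-1$ hairs is $\pm2m^2\Gamma$. A graph with two hairs at one vertex is zero, so $dF$ is also a multiple of $\Gamma$. Here $g=2$ and $W(F)=\pm4$. Lemma~\ref{lem:d} gives $\nu(\chi\Gamma)\neq0$.

(b) Write $F=F_{k,g}$. Every term of $[\Theta,\chi F]$ is connected without the help of the line. So this class is primitive for the coproduct that separates components. Since $\chi$ respects this coproduct, all $X_h$ are connected.

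By Lemmas~\ref{lem:top} and~\ref{lem:d}, the top part is $\pm2dF\neq0$. The reversal $\Psi^{-1}$ fixes $\Theta$ and $\chi F$, and preserves the bracket up to sign. The top part shows that this sign is $-1$. So only odd numbers of hairs occur. The values of $\nu$ are computed in Appendix~\ref{app:rot}.
\end{proof}

\subsection{Passing through a pattern}

A slot of winding number zero kills every symbol. The next proposition gets around this by threading wheels through the slot.

\begin{proposition}\label{prop:thread}
Let $L$ be a pattern with a chosen slot, let $X$ be visible, and let $N\geq2$. There is a linear combination $Q$ of patterns $C_N$-equivalent to $L$ which is also a combination of singular patterns with some number $m\geq0$ of double points, such that $Q(X)$ is visible. If the winding number is non-zero, one can take $Q=L$ and $m=0$.
\end{proposition}

\begin{proof}
Let the top part $X_h$ have $h$ hairs. If the winding number $w$ is non-zero, then $L$ multiplies it by $w^h$. Assume now that $w=0$, and choose an odd $a\geq N$.

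\emph{The patterns.} Attach a wheel with $a$ spokes to the line. The STU relation at one spoke writes it as a difference $T-T'$ of two trees of degree $a$, in which one edge $e$ of the rim has become a leg. Realize $T$ and $T'$ by claspers on an initial arc of $L$, before $L$ enters any slot. Put the leaf of $e$ on the tip of a finger of $L$ that has been pushed once through the chosen slot. Take the difference of the two surgeries. Do this at $h$ successive places, and let $Q$ be the product of the $h$ differences. It is a combination of $2^h$ patterns $C_N$-equivalent to $L$, and a combination of singular patterns with $ah$ double points.

\emph{The symbol.} We compute $Q(\chi X_j)$ for $j\leq h$. Write $y$ for a hair of $X_j$. The hairs are symmetrized, so an ascending strand carries $e^y$ and a descending strand carries $e^{-y}$. The original strands of $L$ together carry $e^{wy}=1$. A finger carries $e^{\pm y}\cdot(\text{leaf})\cdot e^{\mp y}$, which by STU is $e^{\pm\operatorname{ad}y}$ applied to the leg $e$. These uses of STU change $Q(\chi X_j)$ by boundaries, because gluing the cycle $X_j$ to $j$ symmetrized free legs is a chain map.

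So $Q(\chi X_j)$ is represented by the $h$ wheels, with the hairs of $X_j$ attached to their rims in all ways. There are $ah$ legs on the line. After the line is erased, a wheel that has received no hair is an odd wheel, which is zero in $\HH$. Hence only $j=h$ contributes to the component with $ah$ hairs, and each wheel receives exactly one hair. This component is thus a non-zero multiple of the class $\widetilde X_h$ obtained from $X_h$ by ending every hair with a circle that carries $a$ hairs. Its connected part is $\widetilde{X}{}^c_h$.

\emph{The value of $\nu$.} Consider a planar embedding of a graph of $\chi\widetilde X{}^c_h$. The hairs of each new circle lie outside that circle. So does its stem, because the stem leads to the hairs of another circle; this is where $h\geq2$ is needed. Each circle therefore has two possible ribbon structures. They differ at $a+1$ vertices, so they have the same sign. The rest of the graph is embedded in a disc with its $h$ former hairs on the boundary.

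It follows that the planar cycle of $\chi\widetilde X{}^c_h$ is, up to a non-zero factor, a sum of $2^ha$ copies of the planar cycle of $\chi X^c_h$. Each copy is placed in a disc outside of which nothing moves. Adding motionless strands to a braid does not change its exponent sum. So $\nu(\chi\widetilde X{}^c_h)\neq0$.
\end{proof}

\section{Generic completeness}\label{sec:proof}

\subsection{Independence of the basic loops}

\begin{lemma}\label{lem:open}
If a finite type class $\alpha\in H^1(\K)$ uses fewer than $2N-1$ points and $\LL\sim_N\LL'$, then $\alpha(\gamma_i(\LL))=\alpha(\gamma_i(\LL'))$ for all $i$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:loops} and~\ref{lem:sat}, a $C_N$-move changes $\gamma_i$ by a class of width $2N-1$.
\end{proof}

Call a class in $H_1(\K)$ \emph{undetected} if all finite type classes vanish on it.

\begin{proposition}\label{prop:key}
Let $\gamma=\sum\lambda_i\gamma_i$, with constant coefficients $\lambda_i\in\Q$. Suppose that for some $\LL$ and $N$, the class $\gamma(\LL')$ is undetected for all $\LL'\sim_N\LL$. Then all $\lambda_i$ are zero.
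\end{proposition}

\begin{proof}
By linearity, $\gamma$ is also undetected on linear combinations of such decorations. In each of the two steps below we build a combination on which it has a visible symbol, contradicting Lemma~\ref{lem:detect}.

\medskip
\emph{Step 1: Fox--Hatcher loops and brackets.}
Suppose that one of these has a non-zero coefficient. Choose a vertex $u$ where this happens, such that it happens at no proper ancestor of $u$.

If $u$ is hyperbolic, put $v_1=v_2=u$. Otherwise $u$ is a sum vertex and the loop is $\beta(K_{x_1},K_{x_2})$. In that case descend from $x_i$ until a hyperbolic vertex is first met, possibly $x_i$ itself, and call it $v_i$. This is possible because the leaves are hyperbolic. All winding numbers on the way are positive.

Let $m\geq N$ be even and $J=J_{w_m}$. Tie $J-1$ into $L_{v_1}$, and another copy of $J-1$ into $L_{v_2}$. On chains the operators $\Psi^a$ are polynomial and multiplicative in $a$, hence simultaneously diagonalizable. So we may represent the diagram $D$ of $J-1$ by a chain with $\Psi^aD=a^mD$. By Lemma~\ref{lem:loops}(c), the class $\Delta D$ then has $m-1$ hairs.

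Consider the Fox--Hatcher loops and brackets of $\gamma$ at or below $u$, pushed as far as $u$. We claim that their sum has width $4m-1$ and symbol
$$X=c\,[D,D]+c'\,D\cdot\Delta D,\qquad c\neq0.$$
If $u$ is hyperbolic, apply \eqref{eq:FH} with $A=K_u\cs(J-1)$ and $B=J-1$. If $u$ is a sum vertex, the chosen bracket gives the first term, and the Fox--Hatcher loops at $v_1$ and $v_2$ give the second. In both cases the other loops have width $4m$, by Lemmas~\ref{lem:loops} and~\ref{lem:sat}. This proves the claim.

The product $D\cdot\Delta D$ has at most $2m-1$ hairs, and its component with $2m-1$ hairs is disconnected. So $X$ is visible by Proposition~\ref{prop:visible}(a).

Now climb from $u$ to the root, and apply Proposition~\ref{prop:thread} at each proper ancestor of $u$. Only hyperbolic vertices can have winding number zero, so only their patterns are changed. Let $M$ be the total number of double points that this introduces. The loops just considered acquire width $4m+2M-1$ and a visible symbol. The remaining terms of $\gamma$ are Gramain loops, or loops in other branches of the tree. They have width $4m+2M$, again by Lemmas~\ref{lem:loops} and~\ref{lem:sat}. So $\gamma$ has a visible symbol, a contradiction.

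\medskip
\emph{Step 2: Gramain loops.}
Only Gramain loops remain in $\gamma$. Suppose that one of them has a non-zero coefficient, and choose its vertex $u$ as close to the root as possible. Descend from $u$ until a hyperbolic vertex $v$ is first met. Let $u=u_1,\dots,u_r=v$ be the vertices on the way that are not sum vertices, and let $\mu_1\neq0,\mu_2,\dots,\mu_r$ be the coefficients of their Gramain loops.

Let $a_i$ be the product of the winding numbers of the cables at $u_1,\dots,u_{i-1}$, and $b_i$ the product of those at $u_i,\dots,u_{r-1}$. Then $1=a_1<\dots<a_r$, and $P=a_ib_i$ does not depend on $i$.

Choose $F=F_{k,g}$ as in Proposition~\ref{prop:visible}(b), of complexity $m\geq N$, and tie $J_F-1$ into $L_v$. The sum of our $r$ loops, pushed as far as $u$, has width $2m+1$. Its symbol is a non-zero multiple of
$$\sum_i\mu_i\,\Psi^{a_i}[\Theta,\Psi^{b_i}\chi F]
=P^k\sum_{j\text{ even}}\Big(\sum_i\mu_i\,a_i^{1-j}\Big)\chi X_{k+1-j}.$$
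By Vandermonde's determinant, the inner sum is non-zero for some $j\in\{0,2,\dots,2r-2\}$. The least such $j$ gives the top part, so the symbol is visible.

Climb to the root as before. We get width $2m+2M+1$ and a visible symbol. Every other term of $\gamma$ is the Gramain loop of a knot that has not been modified. By Lemmas~\ref{lem:loops}(b) and~\ref{lem:sat} it has width $2m+2M+2$. This is again a contradiction.
\end{proof}

\subsection{Proof of the Main Theorem}

Let $K=K(\LL_0)$. For a decoration $\LL$, let $R(\LL)\subset\Q^s$ be the space of all $\lambda$ such that $\sum\lambda_i\gamma_i(\LL)$ is undetected. Among the decorations $\LL\sim_n\LL_0$, choose one for which $R(\LL)$ has the least dimension.

Finitely many finite type classes cut out $R(\LL)$. By Lemma~\ref{lem:open} there is $N\geq n$ such that $R(\LL')\subset R(\LL)$ whenever $\LL'\sim_N\LL$. By minimality these spaces are equal. Proposition~\ref{prop:key} now gives $R(\LL)=0$. So $R(\LL')=0$ for all $\LL'\sim_N\LL$.

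By Appendix~\ref{app:hyp}, this $C_N$-class contains a hyperbolic decoration. Let $K'$ be its knot. Let $K''$ be the knot of any hyperbolic decoration in the class. Since $R=0$, there are $s$ finite type classes that are linearly independent in $H^1(\K_{K''})$. The map
$$H^*(\K_{K''})\to H^*(Y)$$
given by Theorem~\ref{thm:budney} is injective, because the cover is finite. Our $s$ classes therefore map to a basis of $H^1(Y)$. The cohomology of a product of circles and of configuration spaces of the plane is generated in degree $1$ \cite{Arnold}. So the subring that our classes generate maps onto $H^*(Y)$, and it must be all of $H^*(\K_{K''})$. All $s$ classes come from a single stage of the tower, which gives the last assertion.\qed

\subsection{Why the statement is generic}

\begin{proposition}\label{prop:sharp}
Let $A,B$ be distinct prime knots. If finite type classes restrict onto $H^1(\K_{A\cs B})$, then some rational Vassiliev invariant distinguishes $A$ from $B$.
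\end{proposition}

\begin{proof}
By \cite{Budney}, $\K_{A\cs B}\simeq\Conf_2(\R^2)\times\K_A\times\K_B$, and the Gramain loop of a non-trivial knot has infinite order in homology. So $\rot(A)\cs B\neq\rot(B)\cs A$ in $H_1(\K)$, and some finite type class $\alpha$ separates them. By Lemmas~\ref{lem:loops} and~\ref{lem:sat}, the function $\phi(A,B)=\alpha(\rot(A)\cs B)$ is a Vassiliev invariant in each variable. If $A$ and $B$ had the same invariants, we would get $\phi(A,B)=\phi(B,B)=\phi(B,A)$.
\end{proof}

\section{Open problems}\label{sec:open}

The proof varies the hyperbolic pieces, and a graph knot has none.

\begin{question}
Do finite type classes restrict onto $H^*(\K_K)$ when $K$ is a graph knot?
\end{question}

For a generic decoration, the proof shows that the finite cover of Theorem~\ref{thm:budney} is a rational homology equivalence. For a knot such as $A\cs A\cs A$ it is not, and classes of degree $1$ need not suffice.

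\begin{question}
Is the cohomology of such a component of finite type for generic $A$? The higher cohomology of pure braid groups, applied to planar graphs with labelled faces, is a natural source of weight systems.
\end{question}

Finally, we have not identified our classes with coefficients of Mortier's integral $\hat Z^1$; his conjecture in \cite{Mortier} predicts a comparison of this kind.

\begin{question}
Is $\hat Z^1$ injective on $H_1(\K_{K''})$ for the knots of the Main Theorem?
\end{question}

\appendix

\section{Appendix: The lower terms of the Gramain symbol}\label{app:rot}

We finish the proof of Proposition~\ref{prop:visible}(b). Let $F=F_{k,g}$ and $X=[\Theta,\chi F]$. We claim that for fixed $k$ and $a\geq1$,
\begin{equation}\label{eq:rho}
\nu(\Psi^aX)=\pm W(F)\big(g^2\rho(a)+O(g)\big),\qquad
\rho(a)=\frac2{(k-1)!}\sum_{e=1}^{a-1}(a-e)\,e^{k-1},
\end{equation}
with a sign that does not depend on $a$.

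Fix one of the ribbon structures counted by $W(F)$. The planar cells of $\Psi^aX$ that induce it form a cycle. Think of $F$ as a small disc $B$, containing its $g$ inner faces, with $k$ legs. In the cells of $\Theta\circ\chi F$, an end of the chord slides around $B$ and past its legs. In the cells of $\chi F\circ\Theta$, a leg climbs onto the chord at one end and comes down at the other. These motions do not depend on $g$, and the $g$ inner faces move as one block. So the exponent sum is $g(g-1)$ times the number of turns of $B$, plus $O(g)$.

A leg, continued down to the line, is an embedded arc from $B$ to the boundary of the half-plane. It determines a real lift of the angular position of $B$. Take the mean of these $k$ lifts. Along the cycle, the mean follows the rotation of $B$ continuously, except when a leg on the chord passes from one end to the other. The lift of that leg then jumps by a full turn if $B$ lies under the chord, and does not jump otherwise. So the number of turns of $B$ is, up to sign, $1/k$ times the weighted number of passages with $B$ under the chord.

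Let the ends of the chord lie on copies $i$ and $i'$ of the line, and put $e=|i-i'|$. There are $k$ choices for the moving leg. Each of the other $k-1$ legs has $e$ lifts under the chord. In the average that defines $\chi$, these legs are in the required order with probability $1/(k-1)!$. Exchanging $i$ and $i'$ reverses both the direction of the passage and the cyclic order at the vertex where the leg meets the chord, so the two contributions add. There are $2(a-e)$ ordered pairs $(i,i')$ for each $e\geq1$. This proves \eqref{eq:rho}.

By Faulhaber's formula, for $j\leq k-1$ the coefficient of $a^{k+1-j}$ in $\rho(a)$ is
$$\frac{2B_j}{(k-1)!}\left(\frac1k\binom kj-\frac1{k+1}\binom{k+1}j\right)=\frac{2(1-j)B_j}{j!\,(k+1-j)!},$$
where $B_j$ is the Bernoulli number. This is non-zero for even $j$. On the other hand, $\nu(\Psi^aX)=\sum_ha^h\nu(\chi X_h)$ is a polynomial in $a$ of degree at most $k+1$. Interpolating at $a=1,\dots,k+2$ gives
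$$\nu(\chi X_{k+1-j})=\pm W(F)\left(\frac{2(1-j)B_j}{j!\,(k+1-j)!}\,g^2+O(g)\right).$$
Since $W(F)=\pm2^g$, this is non-zero for even $j\leq k-2$ and large $g$.\qed

\section{Appendix: Hyperbolic patterns}\label{app:hyp}

For knots, a statement of this kind is due to Kalfagianni \cite{Kalfagianni}. We use Hempel's method \cite{Hempel} for producing splittings of large distance.

\begin{lemma}
For every $N$, every pattern is $C_N$-equivalent to a hyperbolic pattern.
\end{lemma}

\begin{proof}
Present the link formed by $L$ and the meridians of the slots as a plat on $2b\geq6$ strands, three adjacent strands belonging to $L$. Take the $N$-th term of the lower central series of the pure braid group on these three strands, and let $H$ be its normal closure in the pure braid group $P_{2b}$. Inserting an element of $H$ into the plat is a sequence of isotopies and $C_N$-moves on $L$ \cite{Stanford,Habiro}.

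The image of $H$ in the mapping class group of the bridge sphere is infinite, and it is normal in a subgroup of finite index. So its limit set is the whole space $\mathcal{PML}$ of projective measured laminations, and the pairs of fixed points of its pseudo-Anosov elements are dense in $\mathcal{PML}\times\mathcal{PML}$ \cite{McP}.

Let $\Lambda_1,\Lambda_2\subset\mathcal{PML}$ be the closures of the disc sets of the two trivial tangles. They are proper subsets. Indeed, given a pants decomposition by boundaries of discs, the boundary of any other disc has a wave, whereas a non-empty open set of laminations has none. Choose a pseudo-Anosov element $\varphi\in H$ whose attracting point $\ell$ is outside $\Lambda_1$ and whose repelling point is outside $\Lambda_2$.

Then $\varphi^j(\Lambda_2)$ converges to $\ell$. Suppose that the distance between the disc sets, after insertion of $\varphi^j$, stayed bounded. In the limit we would get a finite chain of laminations from $\ell$ to $\Lambda_1$ in which consecutive terms have intersection number zero. Since $\ell$ is filling and uniquely ergodic, this would force $\ell\in\Lambda_1$. So the distance is unbounded. A link with a bridge sphere of distance at least $5$ is hyperbolic \cite{BS}, \cite[Theorem~1.3]{IK}.
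\end{proof}

\end{document}
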